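\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\X}{{\mathbf X_{\Gamma}}}
\newcommand{\HH}{\mathbf H}
\newcommand{\D}{\mathbf D}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\GG}{\Gamma\backslash G}
\newcommand{\rcal}{\mathcal R}
\newcommand{\zcal}{\mathcal Z}
\newcommand{\hcal}{\mathcal H}
\newcommand{\Lap}{\triangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}

\title[Patterson-Sullivan distributions]{Patterson-Sullivan distributions by integration by parts and Poincar\'e series}
\author{Claude}
\date{Autonomous unpublished manuscript}

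\begin{abstract}
We give short proofs of the theorems of Anantharaman and Zelditch on the Patterson-Sullivan distributions of a compact hyperbolic surface.
\begin{itemize}
\item The Wigner and normalized Patterson-Sullivan distributions of an eigenfunction of frequency $r$ differ by $O(r^{-1})$. We obtain this from one integration by parts, with a constant independent of the surface.
\item The Patterson-Sullivan distributions are the residues of weighted dynamical zeta functions. We prove this for every smooth weight, by writing the zeta function as the Poincar\'e series of a homogeneous function of $2\times2$ matrices.
\end{itemize}
The exact relations between the two families are also proved. No pseudodifferential calculus, transfer operator, anisotropic space or trace formula is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction, statement of results}

In \cite{AZ}, Anantharaman and Zelditch attached to each eigenfunction of a compact hyperbolic surface a distribution invariant under the geodesic flow. They showed that it is asymptotic to the Wigner distribution, and that it can be recovered from the closed geodesics. Our aim is to prove these results by elementary means. Their main theorem is Theorem \ref{main} below, and its proof is complete at the end of \S\ref{MAINPROOF}. The last two sections prove the other two theorems of their introduction.

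We first fix notation. The group $G=PSL(2,\R)$ acts on the half plane $\HH$, which we identify with the disc $\D$ by $z\mapsto (z-i)/(z+i)$. The curvature is $-1$, the area element is $dz$, the boundary is $B=\partial\D$, and
$$P(z,b)=\frac{1-|z|^2}{|z-b|^2}\qquad(z\in\D,\ b\in B).$$
We identify $G$ with $S\D=\D\times B$, where $(z,b)$ is the unit vector at $z$ pointing to $b$; the identity of $G$ is the vector $(i,\infty)$ of $\HH$. The geodesic and horocycle flows are right multiplication by
$$a_t=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\qquad n_u=\begin{pmatrix}1&u\\0&1\end{pmatrix}.$$
Let $\Gamma\subset G$ be discrete and co-compact, and let $\X=\Gamma\backslash\D$. Fix $\chi\in C_c^\infty(\D)$ with $\sum_{\gamma\in\Gamma}\chi\circ\gamma=1$. We also regard $\chi$ as a function on $S\D$.

Let $\phi$ be a real eigenfunction of norm one in $L^2(\X)$, with
$$\Lap\phi=-s(1-s)\phi,\qquad s=\tfrac12+ir,\qquad \Re s>0 .$$
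Its boundary value is the distribution $T=T_\phi$ on $B$ such that $\phi(z)=\int_BP(z,b)^s\,T(db)$ (Theorem \ref{HELG}). For $a\in C^\infty(\GG)$, the {\it Wigner distribution} is given by
\begin{equation}\label{WDEF}
W_\phi(a)=\langle Op(a)\phi,\phi\rangle,\qquad Op(a)\phi(z)=\int_B a(z,b)P(z,b)^s\,T(db).
\end{equation}
For $f$ on $S\D$ and $b'\ne b$, let $\rcal f(b',b)$ be the integral of $f$ along the geodesic from $b'$ to $b$. The {\it Patterson-Sullivan distribution} is given by
\begin{equation}\label{PSDEF}
\int_{S\D}f\,dPS_\phi=\int_{B\times B}\frac{\rcal f(b',b)}{|b-b'|^{2s}}\,T(db)T(db').
\end{equation}
As in \cite[\S\S3.1, 6.2]{AZ}, this formula is used whenever the integrand extends smoothly to $B\times B$, in particular for $f\in C_c^\infty(S\D)$. On the quotient we put $PS_\phi(a)=\int_{S\D}\chi a\,dPS_\phi$. Finally, let
$$L_rf(g)=\int_\R(1+u^2)^{-(\frac12+ir)}f(gn_u)\,du .$$

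\begin{thm}\label{main}
For every $a\in C^\infty(\GG)$,
\begin{equation}\label{EXACT}
W_\phi(a)=2^{1+2ir}\int_{S\D}L_r(\chi a)\,dPS_\phi .
\end{equation}
There are constants $C,r_0$, independent of $\Gamma$, $\phi$ and $a$, such that for real $r\ge r_0$,
\begin{align}
\Big|W_\phi(a)-2^{1+2ir}e^{-i\pi/4}\sqrt{\pi/r}\;PS_\phi(a)\Big|&\le \frac Cr\,\|a\|_{C^5},\label{ASYM1}\\
\Big|W_\phi(a)-\frac{PS_\phi(a)}{PS_\phi(\1)}\Big|&\le \frac Cr\,\|a\|_{C^5}.\label{ASYM2}
\end{align}
\end{thm}

Here and below, $C^k$ norms are taken with respect to a fixed frame of vector fields invariant under the left action of $G$.

On automorphic forms the relation is explicit. The Casimir operator $\Omega$, the horocyclic field $X_+$ and the notion of weight are recalled in \S\ref{CAS}. Put
$$\mu_0(s)=\frac{\sqrt\pi\,\Gamma(s-\frac12)}{\Gamma(s)},$$
which equals $\int_\R(1+u^2)^{-s}du$ when $\Re s>\frac12$.

\begin{thm}\label{forms}
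Suppose $\Re s\ge\frac12$.

\noindent{\bf (0)} If $s\neq\frac12$, then $4^s\mu_0(s)PS_\phi(\1)=1$.

\noindent{\bf (i)} Let $\sigma\in C^\infty(\GG)$ have weight $m$ and satisfy $\Omega\sigma=-(\frac14+\tau^2)\sigma$, with $\frac14+\tau^2>0$. Then
$$W_\phi(\sigma)=4^s\big(\mu^c_{m,\tau}(s)\,PS_\phi(\sigma)+\mu^{c\,odd}_{m,\tau}(s)\,PS_\phi(X_+\sigma)\big).$$
The coefficients are the integrals $\int_\R(1+u^2)^{-s}I(u)du$, where $I$ solves
\begin{equation}\label{ODE}
(1+u^2)I''+(2u-im)I'+(\tfrac14+\tau^2)I=0
\end{equation}
with $(I(0),I'(0))=(1,0)$ and $(0,1)$ respectively.

\noindent{\bf (ii)} If $\sigma$ is a lowest weight vector of weight $m>0$, then
$$W_\phi(\sigma)=4^s\,PS_\phi(\sigma)\int_\R(1+u^2)^{-s}(1-iu)^{-m/2}\,du .$$
\end{thm}

The third result concerns the zeta functions, defined for $\Re s>1$ by
$$\zcal(s;a)=\sum_\gamma\frac{e^{-sL_\gamma}}{1-e^{-L_\gamma}}\int_{\gamma_0}a,\qquad
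\zcal_2(s;a)=\sum_\gamma\frac{e^{-(s-1)L_\gamma}}{\sinh^2(L_\gamma/2)}\int_{\gamma_0}a .$$
Here $\gamma$ ranges over the closed orbits of the geodesic flow, iterates included, $L_\gamma$ is the length and $\gamma_0$ is the underlying primitive orbit.

\begin{thm}\label{zeta}
For $a\in C^\infty(\GG)$, both zeta functions continue meromorphically to $\C$. A point $s_0$ with $\Re s_0>0$ can be a pole only if $s_0(1-s_0)$ is an eigenvalue of $-\Lap$. In that case let $\{\phi_j\}$ be a real orthonormal basis of the eigenspace, and form $PS_{\phi_j}$ with the exponent $s_0$. If $s_0\ne\frac12$, the pole is at most simple and
$$\operatorname*{Res}_{s=s_0}\zcal(s;a)=4^{s_0}\mu_0(s_0)\sum_jPS_{\phi_j}(a).$$
If $s_0=\frac12$, then $(s-\frac12)^2\zcal(s;a)\to4\sum_jPS_{\phi_j}(a)$ as $s\to\frac12$. For $\zcal_2$ these values are multiplied by $4$.
\end{thm}

\begin{rem}
We refer throughout to the January 2006 text of \cite{AZ}, and we have corrected its numerical factors. Theorem 1.1 there has $2^{-(1+2ir)}$ in place of $2^{1+2ir}$ (Lemma 4.1 there has the right sign), and $(-4i\pi r)^{-1/2}$ in place of $e^{-i\pi/4}\sqrt{\pi/r}$. Theorems 1.2 and 1.3 there omit $4^s$, the factor $4$ for $\zcal_2$, and a power of $i$ in the discrete series. The normalization is forced by the case $a=\1$, that is, by Theorem \ref{forms}(0).
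\end{rem}

The proof of the asymptotic formula in \cite{AZ} has four ingredients. Otal's regularity theorem \cite{O} bounds $PS_\phi$ by a power of $r$. The operator $L_r$ is expanded by stationary phase to an order beyond this power. The expansion is then inverted, and the pseudodifferential calculus is used to bound $W_\phi$. The extensions in \cite{AZ2,HS,HHS,DP} also combine a polynomial bound on boundary values with a stationary phase expansion.

We need no a priori bound on $PS_\phi$, and hence no expansion and no inversion. Both $W_\phi(a)$ and a multiple of $PS_\phi(a)$ are values of one distribution $Q$ on the compact manifold of triples $(z,b,b')$ modulo $\Gamma$. The two test functions do not depend on $r$, and they agree when $z$ lies on the geodesic from $b'$ to $b$. One integration by parts in $z$ therefore gains a factor $1/s$ on their difference. The Cauchy-Schwarz inequality bounds $Q$ uniformly, and this ends the proof.

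Theorem \ref{zeta} is proved in \cite{AZ} by Markov coding and transfer operators for analytic $a$, and by the trace formula of \cite{Z} for $a$ with finitely many irreducible components; see also \cite{E}. For smooth $a$, the continuation and the residue formula are due to Sch\"utte, Weich and Barkhofen \cite{SWB}. They rely on the microlocal theory of hyperbolic flows \cite{DZ,DG} and on the description of resonant states and the pairing formula of \cite{DFG,GHW}. We observe instead that $\zcal(s;a)=\sum_{\gamma\in\Gamma}F_s(\gamma)$ for a smooth homogeneous function $F_s$ of $2\times2$ matrices. Every such series is continued by the resolvent of $\Omega$. Its residue depends only on the values of $F_s$ on matrices of rank one, and is determined by testing on powers of the norm.

Several ingredients are borrowed. The change of variables behind \eqref{EXACT} is that of \cite[\S4]{AZ}, where $Q$ also occurs in passing. The Fourier components in Proposition \ref{BOUND} are those of \cite{Z2}, and bounding a boundary value on average over the base point is an idea of \cite{BR}. Integrating by parts when an amplitude vanishes on the critical set is a standard device. Equation \eqref{ODE} comes from \cite{Z}. Continuing a Poincar\'e series by a resolvent and a shift in $s$ is Selberg's method \cite{Se}; see \cite{MW} for its use on $\GG$. The series on which we test is Huber's \cite{Hu}, and lattice sums weighted by two boundary directions were studied by Good \cite{Go}. Boundary measures were first extracted from Poincar\'e series by Patterson \cite{Pat}, and the passage from closed geodesics to sums over $\Gamma$ is familiar from equidistribution theory \cite{Ro}. What we believe to be new is the comparison of test functions in \S\ref{MAINPROOF}, its variant in \S\ref{FORMPROOF}, and the way these tools are combined in \S\ref{ZETA}.

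\section{Background}

\subsection{The space of triples}
Let $\widetilde Y=\D\times B\times B$ and $Y=\Gamma\backslash\widetilde Y$. Let $\theta=\theta(z,b,b')$ be the oriented angle at $z$ from the direction of $b$ to the direction of $b'$. The map $(z,b,b')\mapsto((z,b),\theta)$ identifies $Y$ with the compact manifold $\GG\times\R/2\pi\Z$.

If $b\ne b'$, we can write uniquely
$$(z,b)=p\,n_u ,$$
where $u\in\R$ and $p\in G$ is tangent to the geodesic from $b'$ to $b$. Thus $(p,u)\in G\times\R$ are coordinates on $\{\theta\ne0\}$, and $G$ acts on $p$ alone. If we move $(b',b)$ to $(0,\infty)$ in $\HH$, then $p=a_t$ and $z=x+iy=e^t(u+i)$. Hence
\begin{equation}\label{COORD}
dz=dt\,du,\qquad u=x/y=\cot(\theta/2).
\end{equation}
For $g\in G$ one has $P(gz,gb)|g'(b)|=P(z,b)$ and $|gb-gb'|^2=|g'(b)g'(b')|\,|b-b'|^2$. So the left side of
\begin{equation}\label{PP}
|b-b'|^2P(z,b)P(z,b')=4\sin^2(\theta/2)=\frac4{1+u^2}
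\end{equation}
is $G$-invariant, and the identity follows by taking $z=0$ in $\D$.

Let $X_0$ and $X_+$ be the generators of $a_t$ and $n_u$. They act on $\widetilde Y=G\times B$ through the first factor, so they move $z$ and fix $b,b'$. In the half plane coordinates above, $X_0=y\partial_y$ and $X_+=y\partial_x$, and $P(z,b)$ is proportional to $y$. Therefore
\begin{equation}\label{DERIV}
\begin{gathered}
X_0u=-u,\qquad X_+u=1,\qquad X_0\theta=\sin\theta,\qquad X_+\theta=\cos\theta-1,\\
X_0\log P(z,b')=\cos\theta .
\end{gathered}
\end{equation}
The last three identities extend to $\theta=0$ by continuity.

\subsection{Boundary values}
The definitions \eqref{WDEF} and \eqref{PSDEF} rest on Helgason's theorem.

\begin{thm}[{\cite[Theorems 4.3 and 4.29]{H}}]\label{HELG}
Let $\Re s>0$. The map $T\mapsto\int_BP(\cdot,b)^s\,T(db)$ is injective on $\mathcal D'(B)$. Its range contains every bounded solution of $\Lap\phi=-s(1-s)\phi$ on $\D$.
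\end{thm}

Put $T_z=P(z,\cdot)^sT$. For $\gamma\in\Gamma$ and $w\in\D$, both $\gamma_*T_z$ and $T_{\gamma z}$ take the value $\phi(w)$ on the function $(P(\gamma w,\cdot)/P(\gamma z,\cdot))^s$. By injectivity,
\begin{equation}\label{EQUIV}
\gamma_*T_z=T_{\gamma z}.
\end{equation}
By \eqref{PP}, off the diagonal $|b-b'|^{-2s}T\otimes T=4^{-s}(1+u^2)^s\,T_z\otimes T_z$ for every $z$. So this distribution is $\Gamma$-invariant, and $PS_\phi$ is invariant under $\Gamma$ as well as under the geodesic flow.

We will use the usual unfolding. If $S$ is a $\Gamma$-invariant distribution on $S\D$ or $\widetilde Y$, and $F$ is smooth with compact support, then
\begin{equation}\label{UNFOLD}
S(F)=\sum_\gamma S\big(F\cdot\chi\circ\gamma^{-1}\big)=S\Big(\chi\sum_\gamma F\circ\gamma\Big).
\end{equation}
In particular $PS_\phi(a)$ is independent of $\chi$, and is unchanged when $a$ is composed with the geodesic flow.

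\subsection{The Casimir operator}\label{CAS}
This subsection is not needed for Theorem \ref{main}. Let $X_-$ be the generator of the transposes of the $n_u$. The Casimir operator is
$$\Omega=X_0^2-X_0+X_+X_- .$$
A function $\sigma$ on $\GG$ has weight $m$ if $(X_+-X_-)\sigma=im\sigma$. In that case $\Omega\sigma=(X_0^2-X_0+X_+^2-imX_+)\sigma$, and $\sigma$ is a lowest weight vector if $(X_0-iX_+-\frac m2)\sigma=0$. Functions of weight $0$ are functions on $\X$, and on them $\Omega=\Lap$.

By the classical decomposition of $L^2(\GG)$ \cite[Chapter 1]{GGP}, this space has an orthonormal basis of smooth joint eigenfunctions of $\Omega$ and $X_+-X_-$. The eigenvalues of $\Omega$ lie in the closed discrete set
$$\Sigma=\operatorname{Spec}(\Lap)\cup\{k(k-1):k=1,2,\dots\}.$$
The basis diagonalizes the elliptic operator $\Omega+\frac12(X_+-X_-)^2$, so it is orthogonal in all the Sobolev spaces defined by that operator. Consequently $(\zeta-\Omega)^{-1}$ is a meromorphic family of bounded operators on each of these spaces. Its poles are simple and lie in $\Sigma$, and its residues are the projections onto the eigenspaces of $\Omega$.

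\section{A common lift of the two distributions}

By \eqref{EQUIV}, the distribution $T_z(db)T_z(db')\,dz$ on $\widetilde Y$ is $\Gamma$-invariant.

\begin{defn}
For $f\in C^\infty(Y)$, put
$$Q(f)=\int_\X\Big(\int_{B\times B}f(z,b,b')\,T_z(db)T_z(db')\Big)dz .$$
\end{defn}

We regard $a\in C^\infty(\GG)$ as the function $a(z,b)$ on $Y$. Since $\phi$ is real,
\begin{equation}\label{QW}
Q(a)=W_\phi(a).
\end{equation}
By \eqref{UNFOLD} and Fubini's theorem for distributions,
\begin{equation}\label{QF}
Q(f)=\int_{B\times B}\Big(\int_\D F\;P(z,b)^sP(z,b')^s\,dz\Big)T(db)T(db')
\end{equation}
for any $F\in C_c^\infty(\widetilde Y)$ with $\sum_\gamma F\circ\gamma=f$. The inner integral is smooth on $B\times B$. For $b\ne b'$ we write $F=F(p,u)$, and \eqref{COORD} and \eqref{PP} give
\begin{equation}\label{INNER}
\int_\D F\;P(z,b)^sP(z,b')^s\,dz=\frac{4^s}{|b-b'|^{2s}}\,\rcal\Big(\int_\R\frac{F(\cdot,u)\,du}{(1+u^2)^{s}}\Big)(b',b).
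\end{equation}
We need three properties of $Q$.

\begin{prop}\label{PRODUCT}
If $f\in C^\infty(Y)$ vanishes near $\theta=0$, then, in the coordinates $(p,u)$,
$$Q(f)=4^s\int_\R(1+u^2)^{-s}\,PS_\phi\big(f(\cdot,u)\big)\,du .$$
\end{prop}

\begin{proof}
The function $F=\chi(p)f(p,u)$ has compact support, because $f$ vanishes for large $|u|$. Insert it in \eqref{QF} and \eqref{INNER}.
\end{proof}

\begin{prop}\label{PARTS}
For all $f\in C^\infty(Y)$,
$$Q(f-X_0f)=s\,Q\big((1+\cos\theta)f\big),\qquad Q(X_+f)=s\,Q\big(f\sin\theta\big).$$
\end{prop}

\begin{proof}
Let $J=P(z,b)^sP(z,b')^s$. By \eqref{PP} and \eqref{DERIV},
$$X_0J=\frac{2su^2}{1+u^2}J=s(1+\cos\theta)J,\qquad X_+J=-\frac{2su}{1+u^2}J=-sJ\sin\theta .$$
With respect to $dz=y^{-2}dxdy$, the transposes of $X_0=y\partial_y$ and $X_+=y\partial_x$ are $1-X_0$ and $-X_+$. So for $F=\chi f$ and fixed $b,b'$,
$$\int_\D(F-X_0F)J\,dz=\int_\D F\,X_0J\,dz,\qquad \int_\D(X_+F)J\,dz=-\int_\D F\,X_+J\,dz .$$
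Now use \eqref{QF}, noting that $X_0$, $X_+$ and $\theta$ are $\Gamma$-invariant.
\end{proof}

\begin{prop}\label{BOUND}
If $\Re s\ge\frac12$, then $|Q(e^{ik\theta}f)|\le C\|f\|_{C^3}$ for all $f\in C^\infty(Y)$ and $k\in\Z$, with an absolute constant $C$.
\end{prop}

Only the case $k=0$ is used for Theorem \ref{main}.

\begin{proof}
The Fourier coefficients
$$e_n(z,b)=\int_Be^{in\theta(z,b,b')}P(z,b')^s\,T(db')\qquad(n\in\Z)$$
are smooth functions on $\GG$, and $e_0=\phi$. Rotating the vector $(z,b)$ by $\alpha$ multiplies $e_n$ by $e^{-in\alpha}$. So the $e_n$ are mutually orthogonal, and $|e_n|$ is a function on $\X$. Write $\|e_n\|$ for its norm in $L^2(\X)$.

By \eqref{DERIV}, $X_0$ multiplies the integrand by $s\cos\theta+in\sin\theta$. Hence
\begin{equation}\label{LADDER}
2X_0e_n=(s+n)e_{n+1}+(s-n)e_{n-1}.
\end{equation}
Since $X_0$ is skew-symmetric on $L^2(\GG)$, we have $\langle X_0e_n,e_{n+1}\rangle=-\langle e_n,X_0e_{n+1}\rangle$, that is,
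$$(n+s)\|e_{n+1}\|^2=(n+1-\bar s)\|e_n\|^2 .$$
For $n\ge0$ we have $|n+1-\bar s|\le|n+s|$, so $\|e_n\|\le1$. The functions $e_{-n}$ also satisfy \eqref{LADDER}, so $\|e_n\|\le 1$ for all $n$.

Now fix $z$. Parametrize $b,b'$ by the angles $\alpha,\beta$ which their directions make with a chosen unit vector at $z$, so that $\theta=\beta-\alpha$. The fields $\partial_\alpha,\partial_\beta$ are $G$-invariant. Thus $f(z,\cdot,\cdot)=\sum c_{mn}e^{i(m\alpha+n\beta)}$ with $|c_{mn}|\le C(1+|m|+|n|)^{-3}\|f\|_{C^3}$, and
$$\Big|\int_{B\times B}e^{ik\theta}f\;T_z(db)T_z(db')\Big|\le C\|f\|_{C^3}\sum_{m,n}\frac{|e_{m-k}|(z)\,|e_{n+k}|(z)}{(1+|m|+|n|)^{3}} .$$
Integrate over $\X$ and apply the Cauchy-Schwarz inequality to each term.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{MAINPROOF}

\subsection{The exact formula}
Take $F=(\chi a)(z,b)=(\chi a)(pn_u)$ in \eqref{INNER}. The right side is $4^s|b-b'|^{-2s}\rcal(L_r(\chi a))$, and the left side extends it smoothly to $B\times B$. Pairing with $T\otimes T$ gives \eqref{EXACT}, by \eqref{QW} and \eqref{QF}.

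\subsection{The asymptotic formula}
Let $r\ge1$ be real. Fix once and for all $\psi\in C_c^\infty(\R)$ with $\psi(0)=1$. The function $\psi(u)a(p)$, extended by zero to $\theta=0$, is smooth on $Y$. By Proposition \ref{PRODUCT},
$$Q\big(\psi(u)a(p)\big)=c(r)PS_\phi(a),\qquad c(r):=4^s\int_\R\psi(u)(1+u^2)^{-s}du .$$
Therefore
$$W_\phi(a)-c(r)PS_\phi(a)=Q(f),\qquad f:=a(z,b)-\psi(u)a(p).$$
The function $f$ does not depend on $r$. It vanishes on $\{u=0\}=\{\theta=\pi\}$, because there $p=(z,b)$. Hence $h=f\tan(\theta/2)$ is smooth on all of $Y$, and by Taylor's formula
$$\|h\|_{C^4}\le C\|f\|_{C^5}\le C'\|a\|_{C^5}.$$
These constants do not depend on $\Gamma$, since the construction commutes with $G$.

We have $h\sin\theta=(1-\cos\theta)f$. Apply the first identity of Proposition \ref{PARTS} to $f$ and the second to $h$, and add:
\begin{equation}\label{KEY}
2s\,Q(f)=Q(f-X_0f+X_+h).
\end{equation}
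By Proposition \ref{BOUND}, the right side is $O(\|a\|_{C^5})$. Thus
\begin{equation}\label{COMPARE}
c(r)PS_\phi(a)=W_\phi(a)+O\big(r^{-1}\|a\|_{C^5}\big).
\end{equation}

The same proposition gives $W_\phi(a)=O(\|a\|_{C^3})$. So \eqref{COMPARE} remains true when its left side is multiplied by any factor $1+O(r^{-1})$. The case $a=\1$ reads $c(r)PS_\phi(\1)=1+O(r^{-1})$, and \eqref{ASYM2} follows for large $r$.

It remains to evaluate the scalar $c(r)$. The phase $-\log(1+u^2)$ has the single critical point $u=0$, with second derivative $-2$. The leading term of stationary phase in one variable \cite[\S7.7]{Ho} is
$$c(r)=2^{1+2ir}e^{-i\pi/4}\sqrt{\pi/r}\,\big(1+O(r^{-1})\big).$$
This gives \eqref{ASYM1} and proves Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{forms}}\label{FORMPROOF}

In this section $\Re s\ge\frac12$. Put
$$\rho(u)=(1+u^2)^{-s},\qquad I_a(u)=PS_\phi\big(a(\cdot\,n_u)\big).$$
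Functions of $\theta$ are also viewed as functions of $u=\cot(\theta/2)$.

\begin{lem}\label{VANISH}
Let $h$ be a smooth function of $\theta$ which vanishes at $\theta=0$. If $h\rho I_a\in L^1(\R)$, then $Q(ha)=4^s\int_\R h\rho I_a\,du$.
\end{lem}

\begin{proof}
Let $\eta\in C^\infty(\R)$ vanish near $0$ and equal $1$ outside $[-1,1]$. For $|\theta|\le\pi$ and $0<\eps<1$ put $h_\eps=\eta(\theta/\eps)h$. The formula holds for $h_\eps$ by Proposition \ref{PRODUCT}. The difference $h-h_\eps$ is supported in $[-\eps,\eps]$, and its derivative is bounded uniformly in $\eps$. So it tends to $0$ in $H^1$ of the circle, and its Fourier coefficients tend to $0$ in $\ell^1$. Proposition \ref{BOUND} then gives $Q(h_\eps a)\to Q(ha)$. The integrals converge by dominated convergence.
\end{proof}

In case (0) put $\sigma=\1$. In each of the three cases $D\sigma=0$, where $D=D(X_0,X_+)$ is respectively
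$$X_0,\qquad X_0^2-X_0+X_+^2-imX_++\tfrac14+\tau^2,\qquad X_0-iX_+-\tfrac m2 .$$
On functions of $u$ we have $X_0=-u\partial_u$ and $X_+=\partial_u$. Clearly $I_{X_+a}=X_+I_a$. Also $I_{X_0a}=X_0I_a$, because $n_ua_t=a_tn_{ue^{-t}}$ and $PS_\phi$ is flow invariant. Hence $DI_\sigma=0$.

In case (i) this is equation \eqref{ODE}, with $I_\sigma(0)=PS_\phi(\sigma)$ and $I_\sigma'(0)=PS_\phi(X_+\sigma)$. Infinity is a regular singular point, and the growth exponents $-\frac12\pm i\tau$ have negative real parts. In case (ii) we get $I_\sigma=PS_\phi(\sigma)(1-iu)^{-m/2}$. So in both cases
\begin{equation}\label{DECAY}
|I_\sigma|+|uI_\sigma'|=O(|u|^{-\delta})\quad\text{for some }\delta>0,
\end{equation}
and what we must show is $W_\phi(\sigma)=4^s\int\rho I_\sigma\,du$.

The transposes of $X_0,X_+$ with respect to $du$ are $X_0^t=1-X_0$ and $X_+^t=-X_+$. For a smooth function $h$ of $\theta$, Proposition \ref{PARTS} applied to $ha$ says that
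$$Q(h\,Xa)=Q\big(a\,\rho^{-1}X^t(\rho h)\big)\qquad(X=X_0,\,X_+).$$
By \eqref{DERIV}, the operation $h\mapsto\rho^{-1}X^t(\rho h)$ preserves smoothness in $\theta$. It multiplies the value at $\theta=0$ by $1-2s$ if $X=X_0$, and by $0$ if $X=X_+$. So $h:=\rho^{-1}D^t\rho$ is smooth in $\theta$, its value at $\theta=0$ is $c:=D(1-2s,0)$, and $Q(h\sigma)=Q(D\sigma)=0$. Lemma \ref{VANISH} gives
\begin{equation}\label{REDUCE}
c\,W_\phi(\sigma)=Q\big((c-h)\sigma\big)=4^s\int_\R(c-h)\rho I_\sigma\,du .
\end{equation}

In case (0), $c=1-2s$ and $c-h=-2s/(1+u^2)$. Since $2s\mu_0(s+1)=(2s-1)\mu_0(s)$, the assertion follows from \eqref{REDUCE}.

In cases (i) and (ii), $\int h\rho I_\sigma\,du=\int\rho\,DI_\sigma\,du=0$. There are no boundary terms, by \eqref{DECAY} and the bound $|\rho|+|u\rho'|=O(|u|^{-1})$. It remains to check that $c\ne0$. In case (i), $c=2s(2s-1)+\frac14+\tau^2$. This is positive if $s$ is real, and otherwise it has imaginary part $2r\ne0$. In case (ii), $c=1-2s-\frac m2$ has negative real part. \qed

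\section{Dynamical zeta functions and Poincar\'e series}\label{ZETA}

This section uses only \S2 and the definitions. From now on $s$ is a complex variable.

\subsection{Meromorphic continuation}
Let $M$ be the set of non-zero real $2\times2$ matrices $x=(x_{ij})$, with the Hilbert-Schmidt norm. Let
$$\hcal_s=\{F\in C^\infty(M):\ F(tx)=|t|^{-2s}F(x)\text{ for all real }t\ne0\}.$$
Multiplication by $\|x\|^{2s}$ identifies $\hcal_s$ with $C^\infty(\R P^3)$. A {\it family} is a choice of $F_s\in\hcal_s$ which is smooth in $(s,x)$ and entire in $s$. Consider the Poincar\'e series
$$\Theta F(g)=\sum_{\gamma\in\Gamma}F(\gamma g)\qquad(g\in G).$$
We have $\|g\|^2=2\cosh d(0,g\cdot0)$. Comparing areas shows that $\Gamma$ has $O(R)$ elements with $\|\gamma\|^2\le R$. The left invariant vector fields of $G$ extend to linear vector fields on $M$, which preserve $\hcal_s$. So for $\Re s>1$ the series converges absolutely with all derivatives, and $\Theta:\hcal_s\to C^\infty(\GG)$ is continuous. For a family, $\Theta F_s$ is holomorphic in $\Re s>1$.

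Write $\partial_{ij}=\partial/\partial x_{ij}$. The operator $\Box=\partial_{11}\partial_{22}-\partial_{12}\partial_{21}$ maps $\hcal_s$ to $\hcal_{s+1}$.

\begin{lem}\label{CAPELLI}
If $F\in\hcal_s$, then $(s(s-1)-\Omega)F=\Box F$ on $G$.
\end{lem}

\begin{proof}
Let $E_{ij}=x_{1i}\partial_{1j}+x_{2i}\partial_{2j}$. Then $2X_0=E_{11}-E_{22}$, $X_+=E_{12}$ and $X_-=E_{21}$. Expanding the products gives Capelli's identity
$$E_{11}E_{22}+E_{11}-E_{12}E_{21}=(\det x)\,\Box .$$
Hence $\Omega+(\det x)\Box=\frac14E^2+\frac12E$, where $E=E_{11}+E_{22}$ is the Euler field. On $\hcal_s$ we have $E=-2s$.
\end{proof}

\begin{prop}\label{CONT}
For every family, $\Theta F_s$ continues meromorphically to $\C$, with values in $C^\infty(\GG)$. A point $s_0$ with $\Re s_0>0$ can be a pole only if $\lambda=s_0(1-s_0)$ is an eigenvalue of $-\Lap$. At such a point,
\begin{equation}\label{LIMIT}
\lim_{s\to s_0}(s-s_0)(s+s_0-1)\,\Theta F_s=\Pi\,\Theta(\Box F_{s_0}),
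\end{equation}
where $\Pi$ is the projection onto $\ker(\Omega+\lambda)$.
\end{prop}

\begin{proof}
By Lemma \ref{CAPELLI} and \S\ref{CAS}, for non-integral $s$ with $\Re s>1$,
\begin{equation}\label{SHIFT}
\Theta F_s=\big(s(s-1)-\Omega\big)^{-1}\Theta(\Box F_s).
\end{equation}
Now $s\mapsto\Box F_{s-1}$ is again a family. So if the series of all families are meromorphic in $\Re s>N$, then \eqref{SHIFT} continues them to $\Re s>N-1$. By induction they continue to $\C$.

In $\Re s>0$ the series $\Theta(\Box F_s)$ converges and is holomorphic. For $0<\Re s\le1$, the number $s(s-1)$ lies in $\Sigma$ only if it lies in $\operatorname{Spec}(\Lap)$. This locates the poles. Finally \eqref{LIMIT} follows from \eqref{SHIFT}, because $s(s-1)+\lambda=(s-s_0)(s+s_0-1)$.
\end{proof}

\subsection{The residues}
Identify $B=\partial\HH$ with the set of lines in $\R^2$ in the usual $G$-equivariant way. Let $v_b$ be a unit vector on the line $b$. Then
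\begin{equation}\label{LINES}
P(g\cdot0,b)=\|g^{-1}v_b\|^{-2},\qquad |b-b'|=2\,|\det(v_b,v_{b'})| .
\end{equation}
For the first identity, a rotation reduces us to $b=\infty$ in $\HH$ and $g=n_ua_t$, where both sides equal $e^t$. The second holds because angles between lines are doubled on the circle $B$.

Let $x_{b,b'}$ be the matrix of the map $v\mapsto\det(v,v_{b'})\,v_b$. It is defined up to sign, and it has image $b$ and kernel $b'$. In this way $B\times B$ is identified with the smooth quadric $\{\det x=0\}$ in $\R P^3$.

\begin{prop}\label{RESIDUE}
Let $s_0$ and $\{\phi_j\}$ be as in Theorem \ref{zeta}, and let $T_j$ be the boundary value of $\phi_j$ for the exponent $s_0$. For every family,
\begin{multline*}
\lim_{s\to s_0}(s-s_0)(s+s_0-1)\,\Theta F_s(\mathrm{id})\\
=\kappa\sum_j\int_{B\times B}F_{s_0}(x_{b,b'})\,T_j(db)T_j(db'),
\end{multline*}
where $\kappa=2\sqrt\pi\,\Gamma(s_0+\frac12)/\Gamma(s_0)$.
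\end{prop}

\begin{proof}
By \eqref{LIMIT}, the limit equals $\Lambda(F_{s_0})$, where $\Lambda$ is a continuous linear form on $\hcal_{s_0}$.

Suppose that $F\in\hcal_{s_0}$ vanishes where $\det x=0$. Then $|F(x)|\le C|\det x|\,\|x\|^{-2\Re s_0-2}$. For the family $F_s=\|x\|^{2(s_0-s)}F$, the series $\sum_\gamma F_s(\gamma)$ therefore converges locally uniformly in $\Re s>0$. So $\Lambda(F)=0$. It follows that there is $S\in\mathcal D'(B\times B)$ with
$$\Lambda(F)=\int_{B\times B}F(x_{b,b'})\,S(db,db')\qquad(F\in\hcal_{s_0}).$$

To find $S$, let $z=g\cdot0$ and $w=h\cdot0$ with $g,h\in G$, and take $F_s(x)=\|g^{-1}xh\|^{-2s}$. Since $\|g^{-1}x_{b,b'}h\|=\|g^{-1}v_b\|\,\|h^{-1}v_{b'}\|$, we have
$$F_{s_0}(x_{b,b'})=P(z,b)^{s_0}P(w,b')^{s_0},\qquad
\Theta F_s(\mathrm{id})=\sum_\gamma\big(2\cosh d(z,\gamma w)\big)^{-s}.$$
Call the last series $H_s(z,w)$. It is also the value at $h$ of the Poincar\'e series of $\|g^{-1}x\|^{-2s}$. By \eqref{LIMIT}, $(s-s_0)(s+s_0-1)H_s(z,\cdot)$ tends in $C^\infty(\X)$ to a linear combination of the $\phi_j$.

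We compute the coefficients. For $\Re s>1$, unfolding gives
\begin{equation}\label{HUBER}
\int_\X H_s(z,w)\phi_j(w)\,dw=\int_\D\frac{\phi_j(w)\,dw}{(2\cosh d(z,w))^{s}}=k(s)\phi_j(z).
\end{equation}
Indeed, the mean of an eigenfunction over a circle is its value at the center, times a factor depending only on the radius and the eigenvalue. So we may find $k(s)$ from the eigenfunction $y^{s_0}$ on $\HH$, with $z=i$:
\begin{align*}
k(s)&=\int_0^\infty\!\!\int_\R\Big(\frac y{1+x^2+y^2}\Big)^sy^{s_0}\,\frac{dx\,dy}{y^2}
=\mu_0(s)\int_0^\infty\frac{y^{s+s_0-2}\,dy}{(1+y^2)^{s-1/2}}\\
&=\frac{\sqrt\pi}{2\Gamma(s)}\,\Gamma\Big(\frac{s+s_0-1}2\Big)\Gamma\Big(\frac{s-s_0}2\Big).
\end{align*}
The two ends of \eqref{HUBER} remain equal under continuation in $s$, and $(s-s_0)(s+s_0-1)k(s)\to\kappa$ as $s\to s_0$. Hence, for all $z$ and $w$,
$$\int_{B\times B}P(z,b)^{s_0}P(w,b')^{s_0}\,S(db,db')=\kappa\sum_j\phi_j(z)\phi_j(w).$$
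The distribution $\kappa\sum_jT_j\otimes T_j$ satisfies the same identity. By the injectivity in Theorem \ref{HELG} and the Hahn-Banach theorem, the functions $P(z,\cdot)^{s_0}$ span a dense subspace of $C^\infty(B)$. Therefore $S=\kappa\sum_jT_j\otimes T_j$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{zeta}}
Let $\ell>0$ be the length of the shortest closed orbit. Choose $\omega\in C_c^\infty(-1,1)$ such that, on $[0,e^{-\ell}]$,
$$\omega(q)=\frac1{1-q}\ \text{ for }\zcal,\qquad\omega(q)=\frac4{(1-q)^2}\ \text{ for }\zcal_2 .$$
Let $U\subset M$ be the open set of matrices with real eigenvalues $\xi$ and $q\xi$, where $\xi\ne0$ and $|q|<1$. Let $b$ and $b'$ be the respective eigenlines. Then $(\xi,q,b',b)$ is a diffeomorphism of $U$ onto $(\R\setminus0)\times(-1,1)\times\{b'\ne b\}$. Define
$$F_s(x)=|\xi|^{-2s}\,\omega(q)\,\rcal(\chi a)(b',b)\quad\text{on }U,\qquad F_s=0\quad\text{on }M\setminus U.$$
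The function $\rcal(\chi a)$ is smooth, with compact support in $\{b'\ne b\}$. So the support of $F_s$, modulo scalars, is compact in $U$, and $F_s$ is a family.

An element $\gamma\in\Gamma$ lies in $U$ exactly when it is hyperbolic. In that case $|\xi|=e^{L_\gamma/2}$, $q=e^{-L_\gamma}$, and the oriented axis $A_\gamma\subset S\D$ runs from $b'$ to $b$. Closed orbits correspond to hyperbolic conjugacy classes. If $\Gamma_\gamma$ is the centralizer of $\gamma$, then
$$\sum_{\delta\in\Gamma/\Gamma_\gamma}\int_{\delta A_\gamma}\chi a=\int_{\Gamma_\gamma\backslash A_\gamma}a=\int_{\gamma_0}a .$$
Grouping the terms by conjugacy class, we obtain for $\Re s>1$
$$\Theta F_s(\mathrm{id})=\sum_{\text{closed orbits}}e^{-sL_\gamma}\,\omega(e^{-L_\gamma})\int_{\gamma_0}a .$$
This is $\zcal(s;a)$ or $\zcal_2(s;a)$, according to the choice of $\omega$. Proposition \ref{CONT} gives the continuation and the location of the poles.

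For the matrix $x_{b,b'}$ with $b\ne b'$ we have $q=0$, and $|\xi|=\frac12|b-b'|$ by \eqref{LINES}. Thus
$$F_{s_0}(x_{b,b'})=\omega(0)\,4^{s_0}\,\frac{\rcal(\chi a)(b',b)}{|b-b'|^{2s_0}},$$
which is a constant times the integrand defining $PS_{\phi_j}(a)$. By Proposition \ref{RESIDUE},
$$\lim_{s\to s_0}(s-s_0)(s+s_0-1)\,\Theta F_s(\mathrm{id})=\omega(0)\,4^{s_0}\kappa\sum_jPS_{\phi_j}(a).$$
Finally, $\kappa=(2s_0-1)\mu_0(s_0)$ if $s_0\ne\frac12$, and $\kappa=2$ if $s_0=\frac12$. Since $\omega(0)$ is $1$ for $\zcal$ and $4$ for $\zcal_2$, the theorem follows. \qed

\end{document}
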